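\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calH}{\mathcal H}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title[The $Q$-algebra problem on $C(K)$]{The $Q$-algebra problem on $C(K)$: A counterexample via bipartite tensor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varopoulos deduced from Grothendieck's inequality in 1975 that every Banach
algebra which is isomorphic to $C(K)$ as a Banach space is an operator algebra.
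We show that a commutative algebra of this kind need not be a $Q$-algebra, that
is, a quotient of a uniform algebra. Our example is semisimple and linearly
isometric to $c_0$. More generally, every Banach space without finite cotype
carries a commutative product for which it is not a $Q$-algebra. Both results
come from commutative algebras isometric to $\ell^\infty_N$ in which von
Neumann's inequality for homogeneous polynomials of degree $m$ fails by a factor
of at least
$$
e^{m^2/1000}(24m)^{-m}.
$$
The proof uses contractions along the edges of a complete bipartite graph, a
fourth moment estimate, and a decomposition of multilinear polynomials with
bounded coefficients.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All spaces in this paper are complex, and Banach algebras need not have an
identity. A Banach algebra is an \emph{operator algebra} if it is isomorphic to
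a closed algebra of operators on a Hilbert space. It is a \emph{$Q$-algebra} if
it is isomorphic to the quotient of a closed subalgebra of some $C(K)$ by a
closed ideal. By the \emph{$Q$-algebra problem on $C(K)$} we mean the following
question: \textit{If a commutative Banach algebra is isomorphic to $C(K)$ as a
Banach space, must it be a $Q$-algebra?}

\vspace{0.1cm}

The study of these classes began with Cole's theorem that every $Q$-algebra is
an operator algebra; see Wermer \cite{Wermer}. Davie \cite{Davie} characterized
$Q$-algebras by polynomial inequalities. Varopoulos \cite{V72} proved that a
commutative Banach algebra $A$ is a $Q$-algebra whenever it is
\emph{injective}, which means that its product is bounded on the injective
tensor product $A\mathbin{\check\otimes}A$. In \cite{V74} he showed that
\begin{equation}\label{eq:V74}
\text{a commutative operator algebra need not be a $Q$-algebra.}
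\end{equation}
A year later he used Grothendieck's inequality to prove in \cite{V75} that
\begin{equation}\label{eq:V75}
\text{a Banach algebra linearly isomorphic to $C(K)$ is an operator algebra.}
\end{equation}
Tonge \cite{Tonge76} extended \eqref{eq:V75} by means of absolutely summing
operators; see \cite[Chapter~18]{DJT} for an account. Multilinear versions of
Grothendieck's inequality were found by Blei \cite{Blei}, Tonge \cite{Tonge78}
and Carne \cite{Carne}. Inequalities of this type enter the proof, given in
stages by Le Merdy \cite{LeMerdy}, P\'erez-Garc\'ia \cite{PG}, and Bri\"et,
Buhrman, Lee and Vidick \cite{BBLV}, that all Schatten classes are $Q$-algebras
under the Schur product.

The question above asks whether \eqref{eq:V74} can happen within the class
covered by \eqref{eq:V75}. The works just cited leave this undecided, and we know
of no earlier answer.

\begin{rem}\label{rem:issues}
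Two difficulties stand in the way of a counterexample.

First, the construction behind \eqref{eq:V74} uses trilinear forms on Hilbert
space. One can embed the resulting algebra linearly in some $\ell^\infty$, but
its product need not extend to an associative product on the larger space.

Second, Grothendieck's inequality severely restricts bilinear maps on
$\ell^\infty$. It excludes any obstruction in degree two, and it shows that each
multiplication separately loses only a bounded factor against its Hilbert space
model. This suggests that $m$ multiplications should lose at most $C^m$, which
is exactly the growth allowed in a $Q$-algebra.
\end{rem}

The \emph{aim} of this paper is to answer the question in the negative. We
arrange that a product of $m$ elements contains about $m^2/4$ independent
bilinear contractions, and we prove that, on average, each contraction
contributes a fixed factor larger than one. This has two consequences.
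\begin{enumerate}
\item The conclusion of \eqref{eq:V75} cannot be improved to the $Q$-algebra
property in the commutative case, even for semisimple algebras isometric to
$c_0$.

\item The failure occurs on every infinite-dimensional $\mathcal L^\infty$-space,
and in fact on every Banach space without finite cotype.
\end{enumerate}

\subsection{The von Neumann constants of a Banach algebra}

For a polynomial $P$ in $r$ variables, let $\|P\|_\infty$ be its supremum on the
closed unit polydisc of $\C^r$.

\begin{defn}
Let $A$ be a commutative Banach algebra and $m\ge1$. The \emph{$m$-th von
Neumann constant} of $A$ is
$$
\calQ_m(A):=\sup\|P(u_1,\dots,u_r)\|_A,
$$
where $r\ge1$ is arbitrary, $u_1,\dots,u_r$ range over the closed unit ball of
$A$, and $P$ ranges over the homogeneous polynomials of degree $m$ with
$\|P\|_\infty\le1$.
\end{defn}

We need only the easy half of Davie's criterion \cite{Davie}:
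\begin{equation}\label{eq:criterion}
A\text{ is a $Q$-algebra}\quad\Longrightarrow\quad
\sup_{m\ge1}\calQ_m(A)^{1/m}<\infty.
\end{equation}
Indeed, let $\Phi$ be a bounded homomorphism from a closed subalgebra of $C(K)$
onto $A$. By the open mapping theorem there is $L$ such that each $u_i$ in the
unit ball of $A$ equals $\Phi(f_i)$ with $\|f_i\|_\infty\le L$. Then
$$
\|P(u_1,\dots,u_r)\|_A\le\|\Phi\|\,\|P(f_1,\dots,f_r)\|_\infty
\le\|\Phi\|\,L^m\|P\|_\infty.
$$

\subsection{Main results}

The following theorem settles the problem.

\begin{thm}[Counterexample]\label{thm:main}
There is a commutative semisimple Banach algebra which is linearly isometric to
$c_0$ and is not a $Q$-algebra.
\end{thm}

Adjoining an identity gives a unital semisimple example which is linearly
isomorphic to the space of continuous functions on a convergent sequence.
By \eqref{eq:V75}, both examples are operator algebras.

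Theorem~\ref{thm:main} is derived from a quantitative statement in finite
dimensions.

\begin{thm}[Growth of the von Neumann constants]\label{thm:finite}
For every $m\ge2$ there is a finite-dimensional commutative Banach algebra
$A_m$, linearly isometric to $\ell^\infty_N$ for some $N$, such that
\begin{equation}\label{eq:growth}
\calQ_m(A_m)\ge\frac{e^{m^2/1000}}{(24m)^m}.
\end{equation}
\end{thm}

Most of the paper is devoted to Theorem~\ref{thm:finite}. There are three steps.
\begin{enumerate}
\item We consider $q$-linear polynomials in independent fourth roots of unity.
When such a polynomial has bounded coefficients, we split it into a part that is
exponentially small in $L^1$ and a part whose operator norm is exponentially
small across a random bipartition of the $q$ variables.

\item Both of these bounds multiply under tensor products. This yields a
polynomial $P$ of degree $p+q$, attached to the complete bipartite graph on $p$
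and $q$ vertices, with $\|P\|_\infty\le3^pe^{-cpq}$.

\item We define a commutative product on a space of bounded functions by
contracting along the edges of the same graph. Each contraction is bounded on
$L^2$, so the product is controlled independently of the number of edges. At
suitable elements of this algebra, $P$ takes the value $1$.
\end{enumerate}

\begin{rem}
Several ingredients have well-known precedents. Multilinear forms obtained by
contracting along the edges of a graph were studied by Carne \cite{Carne}; see
also \cite{BBLV}. The relation between fourth moments and partial contractions
underlies the fourth moment theorem of Nualart and Peccati \cite{NP} and the
product test of Harrow and Montanaro \cite{HM}. Our use of small influences is
in the spirit of \cite{MOO}. Step (1) is a decomposition of the general type
surveyed by Gowers \cite{Gowers}, and step (2) rests on the multiplicativity of
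Hilbert space bounds, as do XOR lemmas such as \cite{CSUU}. We prove everything
we need from this circle of ideas.
\end{rem}

Since the growth in \eqref{eq:growth} is faster than exponential, it survives
transplantation into many other spaces.

\begin{thm}[Spaces without finite cotype]\label{thm:cotype}
Let $X$ be a Banach space which does not have finite cotype. Then there is a
commutative product which makes $X$, with its given norm, a Banach algebra that
is not a $Q$-algebra.
\end{thm}

\begin{rem}
Some hypothesis on $X$ is needed. Pisier \cite{Pisier} constructed an
infinite-dimensional Banach space $X$ such that the injective and projective
norms on $X\otimes X$ are equivalent. Every bounded commutative associative
product on that space is injective, and so gives a $Q$-algebra by \cite{V72}.
\end{rem}

Section~\ref{Sec02} contains two fourth moment estimates, which are used in
Section~\ref{Sec03} to obtain the decomposition of step (1). The polynomial $P$
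is estimated in Section~\ref{Sec04}. In Section~\ref{Sec05} we build the algebra
$A_m$ and prove Theorem~\ref{thm:finite}. Theorems~\ref{thm:main} and
\ref{thm:cotype} are proved in Sections~\ref{Sec06} and \ref{Sec07}.

We write $[n]=\{1,\dots,n\}$. Every finite set carries the uniform probability
measure, and $\E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_r$ refer to this
measure when applied to functions. The letter $\gamma$ always denotes the
constant
$$
\gamma:=29/30.
$$

\section{Fourth moment estimates}\label{Sec02}

Fix $n\ge1$ and let $\Omega:=\{1,\mathrm i,-1,-\mathrm i\}^n$. The coordinates
of $\omega\in\Omega$ are written $\omega(\alpha)$, $\alpha\in[n]$. They are
independent, and $\E\,\omega(\alpha)^k=0$ unless $4$ divides $k$. Hence, for
$k\le3$,
\begin{equation}\label{eq:moments}
\E\,\omega(\alpha_1)\cdots\omega(\alpha_k)
\overline{\omega(\beta_1)\cdots\omega(\beta_k)}=
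\begin{cases}
1,&(\beta_l)\text{ is a rearrangement of }(\alpha_l),\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

For $q\ge1$, let $\calH_q\subset L^2(\Omega^q)$ be the space of functions
\begin{equation}\label{eq:chaos}
g(\omega_1,\dots,\omega_q)=\sum_{a\in[n]^q}c(a)\,
\omega_1(a_1)\cdots\omega_q(a_q).
\end{equation}
The monomials in \eqref{eq:chaos} are orthonormal. We denote by $\Pi_q$ the
orthogonal projection of $L^2(\Omega^q)$ onto $\calH_q$, so that
$\Pi_q=\Pi_1^{\otimes q}$.

\subsection{The norm of the projection}

It is immediate from \eqref{eq:moments} that $\|\Pi_1\|_{L^4\to L^4}^4\le2$. We
need a bound strictly below $2$ which does not depend on $n$.

\begin{lem}\label{lem:proj}
For all $n,q\ge1$,
$$
\|\Pi_q\|_{L^{4/3}\to L^{4/3}}=\|\Pi_q\|_{L^4\to L^4}\le(2\gamma)^{q/4}.
$$
\end{lem}

\begin{proof}
The two norms agree because $\Pi_q$ is self-adjoint. Applying $\Pi_1$ in one
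variable at a time and using Fubini's theorem, we reduce to $q=1$.

Let $\phi\in L^4(\Omega)$ and write $\Pi_1\phi=tS$, where $t\ge0$,
$S=\sum_\alpha u_\alpha\omega(\alpha)$ and $\sum_\alpha|u_\alpha|^2=1$. Then
$t=\langle\phi,S\rangle\le\|\phi\|_4\|S\|_{4/3}$. So it suffices to prove
\begin{equation}\label{eq:S}
\|S\|_4^4\,\|S\|_{4/3}^4\le2\gamma.
\end{equation}
Put $Z=|S|^2$. By \eqref{eq:moments},
$$
\E Z=1,\qquad \E Z^2=1+v\ \text{ with }\ 0\le v\le1,\qquad \E Z^3\le6.
$$
For $z\ge0$ we have
\begin{equation}\label{eq:elementary}
z^{2/3}\le1+\frac23(z-1)-\frac{(z-1)^2}{6(1+z)}.
\end{equation}
To check this, substitute $z=s^3$. Then
$1+\frac23(z-1)-z^{2/3}=\frac13(s-1)^2(2s+1)$, and \eqref{eq:elementary} follows
from
$$
2(2s+1)(1+s^3)-(s^2+s+1)^2=3s^4-3s^2+2s+1>0.
$$
Next, $\E(Z-1)^2(1+Z)=\E Z^3-\E Z^2\le5$. The Cauchy--Schwarz inequality
therefore gives
$$
v^2=\bigl(\E(Z-1)^2\bigr)^2\le5\,\E\frac{(Z-1)^2}{1+Z}.
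$$
Taking expectations in \eqref{eq:elementary}, we get $\E Z^{2/3}\le1-v^2/30$.
Hence
$$
\|S\|_4^4\,\|S\|_{4/3}^4=(1+v)\bigl(\E Z^{2/3}\bigr)^3
\le(1+v)\Bigl(1-\frac{v^2}{30}\Bigr).
$$
The right side increases on $[0,1]$ and equals $2\gamma$ at $v=1$. This proves
\eqref{eq:S}.
\end{proof}

\subsection{Operator norms across bipartitions}

For $J\subseteq[q]$ and $g\in L^2(\Omega^q)$, define
$$
N_J(g):=\sup|\E[g\,uv]|,
$$
where $u$ depends only on $(\omega_j)_{j\in J}$, $v$ depends only on
$(\omega_j)_{j\notin J}$, and $\|u\|_2,\|v\|_2\le1$. If $g$ is given by
\eqref{eq:chaos}, then $N_J(g)$ is the operator norm of the matrix $c_J$ with
entries $c(a)$, whose rows are indexed by $(a_j)_{j\in J}$ and whose columns are
indexed by $(a_j)_{j\notin J}$. For such $g$ we also define the
\emph{influences}
$$
\Inf_{j,\alpha}(g):=\sum_{a:\,a_j=\alpha}|c(a)|^2,
\qquad j\in[q],\quad\alpha\in[n].
$$

\begin{lem}\label{lem:cuts}
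Let $g\in\calH_q$ satisfy $\Inf_{j,\alpha}(g)\le1/n$ for all $j$ and $\alpha$.
Then
$$
2^{-q}\sum_{J\subseteq[q]}N_J(g)^4\le2^{-q}\|g\|_4^4+\frac qn.
$$
\end{lem}

\begin{proof}
On $\C^n\otimes\C^n$, let $F$ be the flip and let $\Delta$ be the orthogonal
projection onto the span of the vectors $e_\alpha\otimes e_\alpha$. The operator
$\Sigma=(I+F)/2$ is an orthogonal projection, and
$\Sigma\Delta=\Delta\Sigma=\Delta$. Regard $w=c\otimes c$ as a vector in
$(\C^n\otimes\C^n)^{\otimes q}$, with the standard inner product, and use a
subscript $j$ for an operator acting on the $j$-th factor.

By \eqref{eq:moments} with $k=2$, the matrix of fourth moments of $\omega$ is
$I+F-\Delta=2\Sigma-\Delta$. Thus
\begin{equation}\label{eq:fourth}
2^{-q}\|g\|_4^4=\Bigl\langle\prod_{j=1}^q
\bigl(\Sigma_j-\tfrac12\Delta_j\bigr)w,w\Bigr\rangle.
\end{equation}
On the other hand,
$\langle\prod_{j\in J}F_jw,w\rangle=\operatorname{Tr}(c_Jc_J^*)^2\ge N_J(g)^4$.
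Averaging over $J$, we obtain
\begin{equation}\label{eq:purity}
2^{-q}\sum_{J\subseteq[q]}N_J(g)^4\le
\Bigl\langle\prod_{j=1}^q\Sigma_j\,w,w\Bigr\rangle.
\end{equation}
The projections $\Sigma_j$ and $\Delta_j$ all commute, and
$\Sigma_j-\frac12\Delta_j\ge0$. We claim that
\begin{equation}\label{eq:union}
\prod_{j=1}^q\Sigma_j\le\prod_{j=1}^q\bigl(\Sigma_j-\tfrac12\Delta_j\bigr)
+\sum_{j=1}^q\Delta_j.
\end{equation}
On a joint eigenspace where every $\Delta_j$ vanishes, the two sides agree. On
any other joint eigenspace the right side is at least $1$. This proves
\eqref{eq:union}. Finally,
$$
\langle\Delta_jw,w\rangle=\sum_{\alpha=1}^n\Inf_{j,\alpha}(g)^2\le\frac1n.
$$
The lemma follows from this bound and \eqref{eq:fourth}--\eqref{eq:union}.
\end{proof}

\section{Decomposition of polynomials with bounded coefficients}\label{Sec03}

From now on, $n$ is tied to $q$ by
\begin{equation}\label{eq:n}
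n:=\lceil q\gamma^{-q/2}\rceil.
\end{equation}
To a function $x:[n]^q\to\C$ we associate
\begin{equation}\label{eq:fx}
f_x(\omega_1,\dots,\omega_q):=n^{-q/2}\sum_{a\in[n]^q}x(a)\,
\omega_1(a_1)\cdots\omega_q(a_q).
\end{equation}
The next proposition is the heart of the argument.

\begin{prop}\label{prop:decomp}
If $\|x\|_\infty\le1$, then $f_x=g+h$ with $g,h\in\calH_q$ and
$$
\|h\|_1\le\gamma^{q/8},\qquad
2^{-q}\sum_{J\subseteq[q]}N_J(g)\le2\gamma^{q/8}.
$$
\end{prop}

\begin{proof}
Write $f=f_x$. Since $\|x\|_\infty\le1$, we have $\|f\|_2\le1$ and
$\Inf_{j,\alpha}(f)\le1/n$ for all $j,\alpha$. Set
$$
\lambda:=2^{-q}\gamma^{-q/2},
$$
and let $g$ minimize
$$
\frac12\|f-g\|_2^2+\frac\lambda4\|g\|_4^4
$$
over the finite-dimensional space $\calH_q$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
h:=f-g=\lambda\,\Pi_q\bigl(|g|^2g\bigr).
\end{equation}
Pairing \eqref{eq:EL} with $g$ gives
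\begin{equation}\label{eq:energy}
\lambda\|g\|_4^4=\Rea\langle f-g,g\rangle\le\|g\|_2-\|g\|_2^2\le1.
\end{equation}
We divide the rest of the proof into three claims.

\vspace{0.1cm}

\noindent\textit{Claim 1.} $\|h\|_1\le\gamma^{q/8}$.

\vspace{0.1cm}

By \eqref{eq:EL}, Lemma~\ref{lem:proj} and \eqref{eq:energy},
$$
\|h\|_1\le\|h\|_{4/3}\le\lambda(2\gamma)^{q/4}\|g\|_4^3
\le\lambda^{1/4}(2\gamma)^{q/4}=\gamma^{q/8}.
$$

\vspace{0.1cm}

\noindent\textit{Claim 2.} $\Inf_{j,\alpha}(g)\le1/n$ for all $j,\alpha$.

\vspace{0.1cm}

Let $R$ be the operator which replaces the single coordinate $\omega_j(\alpha)$
by $-\omega_j(\alpha)$. It is unitary and maps $\calH_q$ onto itself, so it
commutes with $\Pi_q$. It also commutes with the map
$\phi\mapsto|\phi|^2\phi$. Hence \eqref{eq:EL} gives
$$
f-Rf=g-Rg+\lambda\,\Pi_q\bigl(|g|^2g-|Rg|^2Rg\bigr).
$$
Pair this identity with $g-Rg\in\calH_q$. By the convexity of $s\mapsto|s|^4$,
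$$
\Rea\bigl[(|s|^2s-|t|^2t)\overline{(s-t)}\bigr]\ge0,\qquad s,t\in\C.
$$
It follows that $\|g-Rg\|_2\le\|f-Rf\|_2$. Since
$\|\phi-R\phi\|_2^2=4\Inf_{j,\alpha}(\phi)$ for every $\phi\in\calH_q$, the claim
is proved.

\vspace{0.1cm}

\noindent\textit{Claim 3.} The average of $N_J(g)$ over $J$ is at most
$2\gamma^{q/8}$.

\vspace{0.1cm}

Claim 2 allows us to apply Lemma~\ref{lem:cuts}. With \eqref{eq:energy} and
\eqref{eq:n}, it gives
$$
2^{-q}\sum_{J\subseteq[q]}N_J(g)^4\le\frac{2^{-q}}\lambda+\frac qn
\le2\gamma^{q/2}.
$$
The claim now follows from H\"older's inequality.
\end{proof}

\section{The test polynomial}\label{Sec04}

Fix $p,q\ge1$, and let $n$ be as in \eqref{eq:n}. For a $p\times q$ array
$\omega=(\omega_{ij})$, we write $\omega_{i\cdot}$ for its $i$-th row and
$\omega_{\cdot j}$ for its $j$-th column. Given functions
$$
x_1,\dots,x_p:[n]^q\to\C,\qquad y_1,\dots,y_q:\Omega^p\to\C,
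$$
define
\begin{equation}\label{eq:P}
P(x,y):=\E\Bigl[\prod_{i=1}^pf_{x_i}(\omega_{i\cdot})
\prod_{j=1}^qy_j(\omega_{\cdot j})\Bigr],
\end{equation}
where the expectation is over $\omega\in\Omega^{p\times q}$. This is a
homogeneous polynomial of degree $p+q$ in the finitely many complex variables
$x_i(a)$ and $y_j(\eta)$. By \eqref{eq:fx},
\begin{equation}\label{eq:Pexpanded}
P(x,y)=n^{-pq/2}\,\E\sum_{a\in[n]^{p\times q}}\ \prod_{i,j}\omega_{ij}(a_{ij})
\prod_{i=1}^px_i(a_{i\cdot})\prod_{j=1}^qy_j(\omega_{\cdot j}).
\end{equation}

\begin{prop}\label{prop:P}
We have $\|P\|_\infty\le3^p\gamma^{pq/8}$.
\end{prop}

\begin{proof}
Suppose that $\|x_i\|_\infty\le1$ and $\|y_j\|_\infty\le1$ for all $i,j$. Write
$f_{x_i}=g_i+h_i$ as in Proposition~\ref{prop:decomp}. We first show that, for
every $J\subseteq[q]$,
\begin{equation}\label{eq:product}
|P(x,y)|\le\prod_{i=1}^p\bigl(\|h_i\|_1+N_J(g_i)\bigr).
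\end{equation}
Put
$$
u=\prod_{j\in J}y_j(\omega_{\cdot j}),\qquad
v=\prod_{j\notin J}y_j(\omega_{\cdot j}).
$$
Both functions are bounded by $1$. Expanding the product over the rows, we get
$$
P(x,y)=\sum_{I\subseteq[p]}\E\Bigl[\prod_{i\in I}h_i(\omega_{i\cdot})
\prod_{i\notin I}g_i(\omega_{i\cdot})\,uv\Bigr].
$$
Fix $I$ and freeze the rows $\omega_{i\cdot}$ with $i\in I$. Among the remaining
variables, $u$ depends only on those in the columns $j\in J$, and $v$ only on
those in the other columns. With respect to this splitting,
$\prod_{i\notin I}g_i(\omega_{i\cdot})$ is the kernel of a tensor product of
Hilbert space operators of norms $N_J(g_i)$. The expectation of
$\prod_{i\notin I}g_i(\omega_{i\cdot})\,uv$ over the remaining variables thus has
modulus at most $\prod_{i\notin I}N_J(g_i)$. Integrating over the frozen rows, we
see that the term indexed by $I$ has modulus at most
$$
\prod_{i\in I}\|h_i\|_1\prod_{i\notin I}N_J(g_i).
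$$
Summing over $I$ gives \eqref{eq:product}.

\vspace{0.1cm}

By Proposition~\ref{prop:decomp}, the average over $J$ of
$$
\frac1p\sum_{i=1}^p\bigl(\|h_i\|_1+N_J(g_i)\bigr)
$$
is at most $3\gamma^{q/8}$. Choose $J$ for which this quantity does not exceed
its average. Then \eqref{eq:product} and the inequality between the arithmetic
and geometric means give $|P(x,y)|\le(3\gamma^{q/8})^p$.
\end{proof}

\begin{rem}
The exponent $pq$ has the correct order. Let
$S(\omega)=n^{-1/2}\sum_\alpha\omega(\alpha)$. Take $x_i\equiv1$, and let
$y_j(\omega_{\cdot j})$ be the complex conjugate of the phase of
$\prod_iS(\omega_{ij})$. Then $P(x,y)=\|S\|_1^{pq}\ge2^{-pq/2}$, because
$\|S\|_1\ge\|S\|_2^3/\|S\|_4^2\ge2^{-1/2}$.
\end{rem}

\section{Proof of the finite-dimensional theorem}\label{Sec05}

Here we prove Theorem~\ref{thm:finite}. Given $m\ge2$, put
$p=\lceil m/2\rceil$ and $q=\lfloor m/2\rfloor$, and keep the notation of
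Section~\ref{Sec04}.

\subsection{Contractions along the edges}

Consider the complete bipartite graph with vertex set
$$
V=\{\rho_1,\dots,\rho_p\}\cup\{\sigma_1,\dots,\sigma_q\},
$$
in which the edge $(i,j)$ joins $\rho_i$ to $\sigma_j$. This edge carries two
variables: $s_{ij}\in\Omega$ at its end $\rho_i$, and $t_{ij}\in[n]$ at its end
$\sigma_j$. Define
$$
k(s,t):=\sqrt n\;\overline{s(t)},\qquad s\in\Omega,\quad t\in[n].
$$
The $n$ coordinate functions on $\Omega$ are orthonormal. Bessel's inequality
therefore gives
\begin{equation}\label{eq:edge}
\bigl|\E[k(s,t)u(s)v(t)]\bigr|\le\|u\|_{L^2(\Omega)}\|v\|_{L^2([n])}.
\end{equation}

Let $S\subseteq V$ be nonempty. For each edge with exactly one end in $S$, take
the variable at that end, and let $E_S$ be the space of all complex functions of
these variables, with the supremum norm. In particular, $E_V=\C$.

If $S$ and $T$ are disjoint, $f\in E_S$ and $g\in E_T$, we set
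\begin{equation}\label{eq:mult}
f\cdot g:=\E_{S,T}\Bigl[fg\prod_{(i,j)\text{ joins }S\text{ to }T}
k(s_{ij},t_{ij})\Bigr],
\end{equation}
where $\E_{S,T}$ averages over both variables of every edge joining $S$ to $T$.
The variables which remain are exactly those of $E_{S\cup T}$, so
$f\cdot g\in E_{S\cup T}$. If $S\cap T\ne\emptyset$, we set $f\cdot g=0$. Extend
this product bilinearly to
$$
A_m:=\bigoplus_{\emptyset\ne S\subseteq V}E_S.
$$

\begin{lem}\label{lem:mult}
The product on $A_m$ is commutative and associative. Moreover,
\begin{equation}\label{eq:submult}
\|f\cdot g\|_\infty\le\|f\|_\infty\|g\|_\infty,\qquad f\in E_S,\quad g\in E_T.
\end{equation}
\end{lem}

\begin{proof}
The definition \eqref{eq:mult} is symmetric in $f$ and $g$. Let $f\in E_S$,
$g\in E_T$ and $h\in E_U$. If two of the sets $S,T,U$ meet, then
$(f\cdot g)\cdot h$ and $f\cdot(g\cdot h)$ both vanish. Otherwise, by Fubini's
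theorem, both are obtained by multiplying $fgh$ by the kernels of all edges
which join two different sets among $S,T,U$, and averaging over the variables of
these edges.

To prove \eqref{eq:submult} for disjoint $S$ and $T$, fix the variables which are
not averaged in \eqref{eq:mult}. What is left is a tensor product of copies of
the bilinear form \eqref{eq:edge} and of its transpose, evaluated at $f$ and
$g$. A tensor product of Hilbert space contractions is a contraction, and the
$L^2$ norms of $f$ and $g$ in the averaged variables are at most $\|f\|_\infty$
and $\|g\|_\infty$.
\end{proof}

\subsection{The norm on the algebra}

Put $w_l:=8l^2/l!$ for $l\ge1$, and define
$$
\|f\|_{A_m}:=\max_Sw_{|S|}\|f_S\|_\infty,\qquad f=\sum_Sf_S,\quad f_S\in E_S.
$$
With this norm, $A_m$ is isometric to $\ell^\infty_N$, where $N=\dim A_m$. We
shall use twice the elementary bound
\begin{equation}\label{eq:seven}
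\sum_{l=1}^{r-1}\frac{r^2}{l^2(r-l)^2}
=\sum_{l=1}^{r-1}\Bigl(\frac1l+\frac1{r-l}\Bigr)^2
\le4\sum_{l\ge1}\frac1{l^2}<7.
\end{equation}
Let $\|f\|_{A_m},\|g\|_{A_m}\le1$, and let $U\subseteq V$ have $r$ elements. By
\eqref{eq:submult} and \eqref{eq:seven},
$$
w_r\|(f\cdot g)_U\|_\infty
\le\sum_{l=1}^{r-1}\binom rl\frac{w_r}{w_lw_{r-l}}
=\frac18\sum_{l=1}^{r-1}\frac{r^2}{l^2(r-l)^2}<1.
$$
Hence $A_m$ is a commutative Banach algebra.

\subsection{Evaluation of the test polynomial}

For $a\in[n]^q$ and $\eta\in\Omega^p$, define
$$
X_i(a):=\prod_{j=1}^qs_{ij}(a_j)\in E_{\{\rho_i\}},\qquad
Y_j(\eta):=\prod_{i=1}^p\overline{\eta_i(t_{ij})}\in E_{\{\sigma_j\}}.
$$
These functions are unimodular, so each has norm $w_1=8$ in $A_m$.

Let $a\in[n]^{p\times q}$ and $\omega\in\Omega^{p\times q}$. When we multiply the
$m$ elements $X_i(a_{i\cdot})$ and $Y_j(\omega_{\cdot j})$, every edge is
contracted exactly once, and the average factors over the edges. The edge
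$(i,j)$ contributes
$$
\E_{s,t}\bigl[\sqrt n\;\overline{s(t)}\,s(a_{ij})\,\overline{\omega_{ij}(t)}\bigr]
=n^{-1/2}\,\overline{\omega_{ij}(a_{ij})}.
$$
Consequently,
$$
\prod_{i=1}^pX_i(a_{i\cdot})\cdot\prod_{j=1}^qY_j(\omega_{\cdot j})
=n^{-pq/2}\prod_{i,j}\overline{\omega_{ij}(a_{ij})}\ \mathbf 1_V,
$$
where $\mathbf 1_V$ denotes the number $1$ regarded as an element of $E_V$.
Substituting in \eqref{eq:Pexpanded}, we obtain
\begin{equation}\label{eq:value}
P(X,Y)=n^{-pq}\sum_{a\in[n]^{p\times q}}\mathbf 1_V=\mathbf 1_V.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Apply $P/\|P\|_\infty$ to the unit vectors $X_i(a)/8$ and $Y_j(\eta)/8$. By
\eqref{eq:value} and Proposition~\ref{prop:P},
$$
\calQ_m(A_m)\ge\frac{8^{-m}w_m}{3^p\gamma^{pq/8}}
\ge\frac{8m^2}{(24m)^m}\,\gamma^{-pq/8}.
$$
Since $\log(1/\gamma)\ge1/30$ and $pq\ge(m^2-1)/4$, we have
$$
\gamma^{-pq/8}\ge e^{(m^2-1)/960}\ge e^{m^2/1000-1}.
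$$
As $8m^2\ge e$, this proves \eqref{eq:growth}.
\end{proof}

\section{A semisimple example}\label{Sec06}

The algebra $A_m$ is nilpotent. To obtain Theorem~\ref{thm:main}, we realize it
as a quotient of an algebra of holomorphic functions which is isometric to
$c_0$.

\begin{lem}\label{lem:semisimple}
For each $m\ge2$ there are a commutative semisimple Banach algebra $B_m$,
linearly isometric to $c_0$, and a homomorphism $\pi:B_m\to A_m$ which maps the
closed unit ball of $B_m$ onto the closed unit ball of $A_m$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_N$ be the indicator functions of single points in the spaces
$E_S$, normalized to have norm $1$ in $A_m$. They form a basis isometrically
equivalent to the unit vector basis of $\ell^\infty_N$. Put $d_i=|S|$ when
$e_i\in E_S$. For a nonzero multi-index $\alpha=(\alpha_1,\dots,\alpha_N)$, write
$$
|\alpha|=\sum_i\alpha_i,\qquad d(\alpha)=\sum_id_i\alpha_i,\qquad
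e^\alpha=\prod_ie_i^{\alpha_i}.
$$
Then $\|e^\alpha\|_{A_m}\le1$, and $e^\alpha$ lies in the span of those $e_i$ for
which $d_i=d(\alpha)$. In particular, $e^\alpha=0$ when $d(\alpha)>m$. Let $M$ be
the number of multi-indices with $d(\alpha)\le m$.

For a formal power series $f=\sum_{\alpha\ne0}f_\alpha z^\alpha$ in $N$
variables, set $\pi f=\sum_\alpha f_\alpha e^\alpha$. The sum is finite, and $\pi$
is an algebra homomorphism. Define
$$
\kappa:=16\cdot7^N(M+1)^2,\qquad
v_\alpha:=\kappa^{-d(\alpha)}\prod_{i=1}^N(1+\alpha_i)^2,\qquad
[f]:=\sup_{\alpha\ne0}v_\alpha|f_\alpha|.
$$
Applying \eqref{eq:seven} in each variable, with $r=\alpha_i+2$, we get
\begin{equation}\label{eq:conv}
[fg]\le7^N[f][g].
\end{equation}
Let $B_m$ consist of all $f$ with $v_\alpha f_\alpha\to0$ as $|\alpha|\to\infty$,
with the norm
$$
\|f\|_{B_m}:=\max\Bigl\{\|\pi f\|_{A_m},\
\kappa\sup_{|\alpha|\ge2}v_\alpha|f_\alpha|\Bigr\}.
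$$
The coefficient $b_i$ of $z_i$ in $f$ can be recovered from $\pi f$ and the
higher coefficients:
\begin{equation}\label{eq:linear}
b_i=(\pi f)_i-\sum_{|\alpha|\ge2,\ d(\alpha)=d_i}f_\alpha(e^\alpha)_i,
\end{equation}
where $(\cdot)_i$ denotes the $i$-th coordinate in the basis $(e_i)$. Hence
$$
f\longmapsto\bigl(\pi f,(\kappa v_\alpha f_\alpha)_{|\alpha|\ge2}\bigr)
$$
is an isometry of $B_m$ onto $\ell^\infty_N\oplus_\infty c_0$, which is isometric
to $c_0$. The polynomials correspond to the finitely supported sequences, so
they are dense in $B_m$.

\vspace{0.1cm}

We next show that the norm is submultiplicative. Suppose that
$\|f\|_{B_m}\le1$. Then $|f_\alpha|\le\kappa^{d(\alpha)-1}$ for $|\alpha|\ge2$, and
\eqref{eq:linear} gives $|b_i|\le1+M\kappa^{d_i-1}$. The weight of $z_i$ is
$4\kappa^{-d_i}$, so
$$
[f]\le\frac{4(M+1)}\kappa.
$$
If also $\|g\|_{B_m}\le1$, then \eqref{eq:conv} and the choice of $\kappa$ yield
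$\kappa[fg]\le1$. Moreover, $\|\pi(fg)\|_{A_m}\le1$. Thus
$\|fg\|_{B_m}\le1$. By the density of the polynomials, $B_m$ is closed under
multiplication, and it is a commutative Banach algebra.

\vspace{0.1cm}

Every $f\in B_m$ converges absolutely on the polydisc
$\{z:|z_i|\le\kappa^{-d_i}\text{ for all }i\}$. Evaluations at points of this
polydisc are multiplicative functionals which separate the elements of $B_m$.
Therefore $B_m$ is semisimple. Finally, $\pi$ is contractive, and
$\sum_ib_iz_i$ has the same norm as its image $\sum_ib_ie_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be the $c_0$-sum of the algebras $B_m$, $m\ge2$, with the coordinatewise
product. It is commutative, semisimple and linearly isometric to $c_0$. Elements
of the unit ball of $A_m$ lift under the contractive homomorphism $\pi$ to the
unit ball of $B_m$. Hence
$$
\calQ_m(B)\ge\calQ_m(B_m)\ge\calQ_m(A_m).
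$$
By Theorem~\ref{thm:finite},
$$
\calQ_m(B)^{1/m}\ge\frac{e^{m/1000}}{24m}\longrightarrow\infty.
$$
In view of \eqref{eq:criterion}, $B$ is not a $Q$-algebra.
\end{proof}

\section{An extension to spaces without finite cotype}\label{Sec07}

We use the theorem of Maurey and Pisier \cite{MP} (see also
\cite[Chapter~14]{DJT}) in the following form. If a Banach space $Y$ does not
have finite cotype, then for every $N$ there is a linear map
$J:\ell^\infty_N\to Y$ with $\|u\|\le\|Ju\|\le2\|u\|$ for all $u$. Note that if
$X$ does not have finite cotype, then neither does any closed subspace of finite
codimension in $X$.

\begin{proof}[Proof of Theorem~\ref{thm:cotype}]
Put $m_k=2^k$ and $D_k=A_{m_k}$ for $k\ge1$. We construct linear maps
$J_k:D_k\to X$ and $R_k:X\to D_k$ such that
\begin{equation}\label{eq:blocks}
\|u\|\le\|J_ku\|\le2\|u\|,\qquad\|R_k\|\le3^{k-1},\qquad
R_kJ_l=\begin{cases}\mathrm{id},&k=l,\\0,&k\ne l.\end{cases}
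\end{equation}
Suppose that this has been done for all indices less than $k$. The subspace
$\bigcap_{l<k}\ker R_l$ has finite codimension, so we may choose $J_k$ with range
in it and satisfying the first condition in \eqref{eq:blocks}. Since $D_k$ is
isometric to some $\ell^\infty_N$, the Hahn--Banach theorem, applied to each
coordinate, gives $L_k:X\to D_k$ with $\|L_k\|\le1$ and $L_kJ_k=\mathrm{id}$. Set
$$
R_k:=L_k\Bigl(\mathrm{id}-\sum_{l<k}J_lR_l\Bigr).
$$
Then $R_kJ_k=\mathrm{id}$, $R_kJ_l=0$ for $l<k$, and
$\|R_k\|\le1+2\sum_{l<k}3^{l-1}=3^{k-1}$. This completes the induction.

\vspace{0.1cm}

Define
$$
x*y:=\sum_{k\ge1}20^{-k}J_k(R_kx\cdot R_ky),\qquad x,y\in X.
$$
By \eqref{eq:blocks},
$$
\|x*y\|\le2\sum_{k\ge1}9^{k-1}20^{-k}\|x\|\|y\|\le\|x\|\|y\|.
$$
The product is commutative. It is associative because
$R_k(x*y)=20^{-k}R_kx\cdot R_ky$, which gives
$$
(x*y)*z=\sum_{k\ge1}20^{-2k}J_k(R_kx\cdot R_ky\cdot R_kz)=x*(y*z).
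$$
Thus $(X,*)$ is a commutative Banach algebra.

Let $G$ be a homogeneous polynomial of degree $m_k$, and let $u_1,\dots,u_r$ lie
in the unit ball of $D_k$. The vectors $J_ku_i/2$ lie in the unit ball of $X$,
and
$$
G\bigl(\tfrac12J_ku_1,\dots,\tfrac12J_ku_r\bigr)
=2^{-m_k}20^{-k(m_k-1)}J_kG(u_1,\dots,u_r).
$$
Consequently, by Theorem~\ref{thm:finite},
$$
\calQ_{m_k}(X,*)^{1/m_k}\ge\frac{\calQ_{m_k}(D_k)^{1/m_k}}{2\cdot20^k}
\ge\frac{e^{2^k/1000}}{48\cdot40^k}\longrightarrow\infty.
$$
By \eqref{eq:criterion}, $(X,*)$ is not a $Q$-algebra.
\end{proof}

\begin{rem}
Our obstruction appears only as the degree tends to infinity. We do not know
whether, for a fixed $m\ge3$, the constants $\calQ_m(A)$ are uniformly bounded
over all commutative Banach algebras $A$ isometric to some $\ell^\infty_N$.
\end{rem}

\end{document}
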